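# Compact flat surfaces in E(κ,τ): a proof by one Jacobian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torralbo and Urbano proved that the compact flat surfaces in a homogeneous 3-manifold with 4-dimensional isometry group are the Hopf tori. We give a proof that consists of one 2×2 determinant. The tangential components of the vertical Killing field form a doubly periodic map of the plane. Its Jacobian cannot change sign, and therefore vanishes. In a separate section, the same determinant gives the non-existence theorems of Torralbo and Urbano and settles the borderline case $K=\kappa-4\tau^2$ that they left open.

## 1. Introduction

Let $E=E(\kappa,\tau)$ be an oriented homogeneous Riemannian 3-manifold with 4-dimensional isometry group, not necessarily simply connected. As in [TU], it has a Riemannian submersion $\Pi:E\to M^2(\kappa)$ onto the simply connected space form of curvature $\kappa$. The fibres are the orbits of a unit Killing field $\xi$, the constant $\tau$ is the bundle curvature, and
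$$c:=\kappa-4\tau^2\neq0 .$$

Surfaces are smooth, connected, immersed and without boundary. They need not be orientable. When the fibres are circles, the preimage $\Pi^{-1}(\gamma)$ of a closed regular curve $\gamma$ is called a *Hopf torus*.

**Theorem 1** (Torralbo–Urbano [TU, Theorem 1]). *The compact flat surfaces in $E(\kappa,\tau)$ are exactly the Hopf tori. In particular:*

- *there are none in $M^2(\kappa)\times\mathbb R$ with $\kappa\ne0$, in $\mathrm{Nil}_3$, or in $\widetilde{\mathrm{SL}}(2,\mathbb R)$;*
- *in $M^2(\kappa)\times\mathbb S^1$ with $\kappa\neq0$, they are the products $\gamma\times\mathbb S^1$ with $\gamma$ closed;*
- *in the Berger spheres, in $\mathrm{SL}(2,\mathbb R)$, and in their cyclic quotients along the fibres, they are the Hopf tori.*

### The known proof

The only earlier proof I know is that of [TU]. It applies Bochner's formula to the tangential part $X$ of $\xi$. This requires computing $\nabla X$, $\operatorname{div}X$, $dX^\flat$ and $|\nabla X|^2$. A second divergence identity then removes the term $\langle\nabla\operatorname{div}X,X\rangle$, and the Gauss equation removes the mean curvature and the norm of the second fundamental form. The outcome is
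$$\int_\Sigma \big(K(1-3C^2)+2c\,C^4\big)\,dA=0, \tag{1}$$
where $K$ is the Gauss curvature and $C$ is the normal component of $\xi$. Only at this point is flatness used, to conclude that $C=0$.

### What is new

We reach $\int C^4=0$ by using flatness first. In Euclidean coordinates, $-cC^4$ is the Jacobian of a doubly periodic map. The proof differentiates $\xi$ once and takes a determinant. It uses neither Bochner's formula nor (1), nor any substitute for them, and the mean curvature never appears.

Section 2 contains the whole proof of Theorem 1. Section 3 is a supplement that reproves and extends the second theorem of [TU].

### Background used

We need two standard facts about $E$; see Daniel [D, §2.1 and Corollary 3.2]. The first is the equation that defines $\tau$:
$$\bar\nabla_V\xi=\tau\,V\times\xi . \tag{2}$$
The second is the Gauss equation. For a surface with unit normal $N$, angle function $C=\langle\xi,N\rangle$, and second fundamental form $h=(h_{ij})$ in an orthonormal frame,
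$$K=\det h+\tau^2+c\,C^2 . \tag{3}$$

## 2. Proof of Theorem 1

Let $\Sigma$ be a compact flat surface in $E$. Passing to a double cover, which does not change the image, we may assume that $\Sigma$ is oriented. Then $\Sigma=\mathbb R^2/\Lambda$ for a lattice $\Lambda$, because its universal cover is the Euclidean plane, and an orientation-preserving plane isometry without fixed points is a translation.

Regard the immersion as a $\Lambda$-periodic isometric immersion $\Phi(x,y)$ of $\mathbb R^2$, and put
$$e_1=\Phi_x,\qquad e_2=\Phi_y,\qquad N=e_1\times e_2,\qquad u_i=\langle\xi,e_i\rangle .$$

**The field $\xi$ is tangent.** The coordinates are Euclidean, so $\bar\nabla_{e_j}e_i=h_{ij}N$. The product rule and (2) give $\partial_ju_i=Ch_{ij}+\tau\langle e_i\times e_j,\xi\rangle$, that is,
$$(\partial_ju_i)=C\begin{pmatrix}h_{11}&h_{12}+\tau\\ h_{12}-\tau&h_{22}\end{pmatrix}. \tag{4}$$
The determinant is $C^2(\det h+\tau^2)$, which equals $-cC^4$ by (3). The functions $u_1,u_2$ are periodic, so Stokes' theorem gives
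$$0=\int_\Sigma d(u_1\,du_2)=\int_\Sigma du_1\wedge du_2=-c\int_\Sigma C^4\,dx\,dy .$$
Since $c\ne0$, we have $C\equiv0$.

**The surface is a Hopf torus.** Now $\xi=u_1e_1+u_2e_2$, and $u_1,u_2$ are constant by (4). Rotate the coordinates so that $\xi=\Phi_y$. Then each curve $y\mapsto\Phi(x,y)$ runs through a whole fibre, say the fibre over $\gamma(x)$.

The curve $\gamma$ has unit speed, because $\Phi_x$ is a horizontal unit vector. It is closed, because $\Lambda$ contains a vector $(a,b)$ with $a\neq0$. Thus the image of $\Phi$ is $\Pi^{-1}(\gamma)$. This set is compact, so the fibres are circles and the surface is a Hopf torus.

Conversely, take a horizontal lift of a unit-speed curve $\gamma$ and move it by the flow of $\xi$. This parametrizes $\Pi^{-1}(\gamma)$ with orthonormal coordinate vectors, so Hopf tori are flat. The three listed cases follow because the fibres are lines in the first case and circles in the other two. ∎

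### Remarks

The proof does not depend on these remarks.

1. The description $\Sigma=\mathbb R^2/\Lambda$ is only a convenience in proving $C=0$. A change of oriented local Euclidean coordinates rotates $(u_1,u_2)$ by a constant angle. Hence $u_1du_2-u_2du_1$ is a global form, and its differential is $-2cC^4\,dA$.

2. The original immersion, orientable or not, is a finite covering of the immersed Hopf torus. Indeed, a deck transformation of $\mathbb R^2\to\Sigma$ preserves $\xi=\partial_y$, so it has the form $(x,y)\mapsto(a\pm x,y+b)$. The minus sign would give $\gamma(a-x)=\gamma(x)$ and thus $\gamma'(a/2)=0$, which is impossible. So the sign is plus, and $a$ is a multiple of the least period $\ell$ of $\gamma$. Therefore $(x,y)\mapsto(x\bmod\ell,\Phi(x,y))$ induces a finite covering from $\Sigma$ onto the torus $\{(s,p)\in\mathbb R/\ell\mathbb Z\times E:\gamma(s)=\Pi(p)\}$. In particular, Klein bottles do not occur.

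3. The ingredients are classical. Equation (4) is the coordinate form of a structure equation in [D, Proposition 3.3], which [TU] also uses. For $\tau=0$, the pair $(u_1,u_2)$ is locally the gradient of the height function, and the determinant identity is the analogue of Darboux's equation for surfaces in $\mathbb R^3$. For $c=0$ the Jacobian vanishes automatically. This explains why the argument says nothing in the round sphere, where other flat tori exist.

## 3. Supplement: the non-existence theorems and their borderline case

For compact surfaces, [TU, Theorem 2] states that $K<\min\{0,c\}$ cannot hold everywhere. It also states that each of the following conditions forces the surface to be a Hopf torus:

- (b1) $c>0$ and $0\le K<\max\{c,\tau^2\}$;
- (b2) $c<K\le0$;
- (b3) $c<0\le K<\tau^2+c$.

The proof there combines three arguments: Morse theory for $C$, an index count for $X$, and a line-field argument. It leaves open the case $K\equiv c$.

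For $\mathbb S^2(1)\times\mathbb R$, that case is the remaining part of a question of Aledo, Espinar and Gálvez [AEG]: are the slices the only complete surfaces of constant curvature $0<K\le1$? Albujer, Aledo and Alías [AAA] answered the question when $C$ does not change sign. Torralbo and Van der Veken [TV, Introduction] record as unresolved both $K\equiv1$ in $\mathbb S^2(1)\times\mathbb R$ and $K\equiv c<0$ in Berger spheres. I know of no later solution.

**Theorem 2.** *Let $\Sigma$ be a compact surface in $E(\kappa,\tau)$, with $K$ not necessarily constant.*

*(i) If $0\le K/c\le1$ everywhere, then either $\Sigma$ is a Hopf torus, or $\tau=0$, $\kappa>0$ and $\Sigma$ is a slice $\mathbb S^2(\kappa)\times\{t\}$.*

*(ii) If $K<\min\{\tau^2,\tau^2+c\}$ everywhere and $K$ does not change sign, then $\Sigma$ is a Hopf torus.*

This contains [TU, Theorem 2]. Part (ii) excludes $K<\min\{0,c\}$, and it gives (b3) and the case $c<\tau^2$ of (b1). Part (i) gives (b2) and the rest of (b1), since slices have $K\equiv c$.

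*Proof.* We may again assume that $\Sigma$ is oriented.

(ii) We use the line-field argument of [TU], which turns out to make their Morse theory unnecessary. By (3), $\det h<0$ everywhere. The directions of positive principal curvature therefore form a line field, and so $\chi(\Sigma)=0$. By Gauss–Bonnet, $K\equiv0$, and Theorem 1 applies.

(i) Put $X=\xi-CN$ and $w=C^2=1-|X|^2$. Take a local oriented orthonormal frame $e_1,e_2$ with connection form $\theta=\langle\nabla e_1,e_2\rangle$, so that $d\theta=-K\,dA$. Write $X=u_1e_1+u_2e_2$. Then $\nabla X=\alpha_1e_1+\alpha_2e_2$, where
$$\alpha_1=du_1-u_2\theta,\qquad \alpha_2=du_2+u_1\theta .$$
By (2), the matrix $\alpha_i(e_j)=\langle\bar\nabla_{e_j}(\xi-CN),e_i\rangle$ is again the right side of (4). Hence (3) gives
$$\alpha_1\wedge\alpha_2=w(K-cw)\,dA .$$

The form
$$\omega=\langle N\times X,\nabla X\rangle=u_1\alpha_2-u_2\alpha_1=u_1du_2-u_2du_1+(u_1^2+u_2^2)\,\theta$$
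is globally defined. Differentiating the last expression, and using $dw=-2(u_1\alpha_1+u_2\alpha_2)$, we get
$$d\omega=2\,\alpha_1\wedge\alpha_2-K(1-w)\,dA,\qquad dw\wedge\omega=-2(1-w)\,\alpha_1\wedge\alpha_2 .$$

For an integer $n\ge1$, let $f(w)=1+w+\dots+w^{n-1}$. Then $(1-w)f=1-w^n$ and $f-(1-w)f'=nw^{n-1}$. Therefore
$$d(f\omega)=2nw^{n-1}\alpha_1\wedge\alpha_2-K(1-w^n)\,dA .$$
With $k=K/c$, Stokes' theorem yields
$$\int_\Sigma k(1-w^n)\,dA=2n\int_\Sigma w^n(k-w)\,dA . \tag{5}$$
The case $n=1$ is formula (1) of [TU].

Since $k$ and $w$ take values in $[0,1]$, equation (5) gives
$$0\le\int_\Sigma k(1-w)\,dA\le\int_\Sigma k(1-w^n)\,dA\le2\int_\Sigma nw^n(1-w)\,dA .$$
The last integrand lies in $[0,1]$, because $nw^n\le f(w)$, and it tends to $0$ pointwise as $n\to\infty$. By dominated convergence, $k(1-w)\equiv0$.

It follows that $k\le w$ everywhere. By (5) with $n=1$, the nonpositive function $w(k-w)$ has integral zero, so it vanishes. Where $w<1$ we have $k=0$, and hence $w=0$. Since $\Sigma$ is connected, either $w\equiv0$ or $w\equiv1$.

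If $w\equiv0$, then $K\equiv0$ and Theorem 1 applies.

If $w\equiv1$, then $X\equiv0$, so the right side of (4) vanishes with $C=\pm1$. Its off-diagonal entries give $\tau=0$. Thus $E$ is a product, and the compact horizontal surface $\Sigma$ covers a slice $M^2(\kappa)\times\{t\}$. The slice is then compact and simply connected, so $\kappa>0$ and $\Sigma$ is that slice. ∎

**Corollary 3.**

1. *No $E(\kappa,\tau)$ contains a compact surface of constant negative curvature.*
2. *The only compact surfaces with $K\equiv\kappa-4\tau^2$ are the slices of $\mathbb S^2(\kappa)\times\mathbb R$ and $\mathbb S^2(\kappa)\times\mathbb S^1$.*
3. *The only complete surfaces in $\mathbb S^2(1)\times\mathbb R$ of constant curvature $0<K\le1$ are the slices.*

*Proof.* A negative constant $K$ satisfies either $c\le K<0$ or $K<\min\{0,c\}$. In both cases Theorem 2 applies, and neither Hopf tori nor spherical slices have negative curvature. The second statement is Theorem 2(i) with $K/c\equiv1$. The third also follows from Theorem 2(i), since such a surface is compact by the Bonnet–Myers theorem. ∎
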